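\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\Ext}{Ext}
\title[Finite Ulm invariants and cancellation]{Finite Ulm invariants and the cancellation of abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
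\begin{abstract}
Crawley proved in 1965 that a countable reduced abelian $p$-group can
be cancelled from direct sums exactly when its Ulm invariants are
finite. We show that countability cannot be dropped. For every prime
$p$ there are separable $p$-groups $C,A,A'$, with
$\bigoplus_{n\ge1}\Z/p^n\Z$ as a basic subgroup of each, such that
$C\oplus A\cong C\oplus A'$ although $A^n\not\cong A'^n$ for all
$n\ge1$. More generally, additivity of Ulm invariants is the only
restriction on the isomorphisms among direct sums of finitely many
unbounded separable $p$-groups with finite Ulm invariants. The
examples exist in ZFC in every uncountable cardinality up to the
continuum, so cancellation first fails at $\aleph_1$. The proof
represents Bergman's universal hereditary algebras on finite
$p$-groups and recovers their projective modules from an uncountable
family of branches through a tree.
\end{abstract}
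\maketitle

\section{Introduction}\label{sec:introduction}

An abelian group $C$ has the \emph{cancellation property} if
$C\oplus A\cong C\oplus A'$ implies $A\cong A'$ for all abelian
groups $A$ and $A'$. Finitely generated groups have this property
\cite{Walker}. An infinite direct sum of copies of $\Z/p^n\Z$ does
not, because it absorbs one more copy. Crawley showed that absorption
of this kind is the only obstacle for countable primary groups: a
countable reduced $p$-group has the cancellation property if and only
if all its Ulm invariants are finite \cite{CrawleyCancel}.

The same criterion holds at the opposite extreme. For a
torsion-complete group with finite Ulm invariants, the endomorphism
ring modulo its radical is a product of finite matrix rings
\cite{Pierce}. It therefore has stable range one, and cancellation
follows \cite{Evans}. G\"obel and May extended the countable theory
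to direct sums of countable groups \cite{GoebelMay}. Every separable
$p$-group lies between a direct sum of cyclic groups and its
torsion-completion, and both of these have the same Ulm invariants
as the group itself. The question left by Crawley's theorem is
whether the intermediate groups behave in the same way:
\begin{quote}
Does every reduced abelian $p$-group with finite Ulm invariants have
the cancellation property?
\end{quote}
We know of no earlier answer. Recent work on the related property of
perspectivity also obtains positive results in the countable and
torsion-complete cases \cite{CalugareanuChekhlov,CDT}.

Uncountable separable groups are known to decompose badly. Crawley
\cite{CrawleyTest} and Corner \cite{CornerPrimary} answered
Kaplansky's test problems negatively for them. However, a nonzero
separable group isomorphic to one of its proper summands must have
an infinite Ulm invariant, so examples such as $G\cong G^3$,
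$G\not\cong G^2$ say nothing about the question above. Within the
class of groups with finite invariants, Stringall realized certain
commutative rings as quotients of endomorphism rings
\cite{Stringall}; see also the failure of isomorphic refinement in
\cite{CornerCrawley}. The closest general tool is Corner's
realization theorem \cite{CornerPrimary}, which produces groups of
cardinality $2^{\aleph_0}$ from a ring already acting suitably on a
torsion-complete group.

We answer the question negatively, and we determine all patterns of
isomorphism that can occur. For a separable $p$-group $G$, let
$u_G(n)$ be the number of cyclic summands of order $p^n$ in a basic
subgroup. Call $G$ \emph{standard} if $u_G(n)=1$ for all $n\ge1$.

\begin{maintheorem}
Let $p$ be a prime and let $\aleph_1\le\kappa\le2^{\aleph_0}$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item Let $f_1,\ldots,f_k:\N\to\Nzero$ have infinite support, and let
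$\sim$ be a congruence on the monoid $\Nzero^k$ such that
$\ba\sim\bb$ implies $\sum_ia_if_i=\sum_ib_if_i$. There are separable
$p$-groups $G_1,\ldots,G_k$ of cardinality $\kappa$, with
$u_{G_i}=f_i$, such that
\[
 \bigoplus_{i=1}^kG_i^{a_i}\cong\bigoplus_{i=1}^kG_i^{b_i}
 \quad\Longleftrightarrow\quad\ba\sim\bb .
\]
\item There are standard $p$-groups $C,A,A'$ of cardinality $\kappa$
with $C\oplus A\cong C\oplus A'$ and $A^n\not\cong A'^n$ for every
$n\ge1$.
\item The least cardinality of a reduced $p$-group with finite Ulm
invariants that lacks the cancellation property is $\aleph_1$.
\end{enumerate}
\end{maintheorem}

The condition on $\sim$ in (1) is necessary because Ulm invariants
are additive. The range of $\kappa$ is also as large as possible.
Countable separable groups are classified by their Ulm invariants,
and a separable group with a countable basic subgroup has at most
$2^{\aleph_0}$ elements.

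The proof starts from Bergman's algebra \cite{Bergman}, in which the
required isomorphisms are adjoined universally. Universal rings were
used for direct-sum problems by Corner \cite{CornerLeavitt}. The
difficulty here is that the ring must act on finite groups of
prescribed type. We show that every nonzero element of the algebra
acts nontrivially on the socle of a finite segment of the prescribed
basic subgroup, and that this segment can be taken arbitrarily far
out. The argument rests on a variant of Cohn's intersection theorem
for free ideal rings \cite{Cohn}.

These segments are then attached to the nodes of the binary tree,
and uncountably many branches supply the generators of our groups.
Tree constructions at $\aleph_1$ are familiar for torsion-free groups
\cite{GoebelShelah}, and forcing linearity by preserving the graphs
of ring elements is a standard device \cite{CornerSubmodules}. We
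encode a different graph in each layer $G[p^m]$. A homomorphism has
only countably many possible forms on a generator, so it treats
uncountably many generators alike, and two of these are
$p$-adically very close. Counting of this kind is used in \cite{Kim}
for generating sets of torsion-complete groups. In our setting it
forces the homomorphism to be linear on almost every branch.

Section~\ref{sec:preliminaries} sets up the notation and states
Bergman's theorem. Section~\ref{sec:finite} constructs the actions on
finite groups. Section~\ref{sec:branches} builds the groups and
analyzes their homomorphisms. Section~\ref{sec:realization} proves
the Main Theorem and gives further consequences.

\section{Ulm invariants and universal isomorphisms}\label{sec:preliminaries}

We first fix the data of part (1) of the Main Theorem and attach a
ring to them. For facts about abelian groups we refer to
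\cite{Fuchs}.

\subsection{Conventions}

Throughout, $p$ is a fixed prime, $\N=\{1,2,\ldots\}$, and
$\Nzero=\N\cup\{0\}$. Groups are abelian, rings have an identity, and
modules are left modules unless stated otherwise. The \emph{socle}
of a $p$-group $G$ is $G[p]=\{g:pg=0\}$. The group is
\emph{separable} if $\bigcap_np^nG=0$. A subgroup $H$ is \emph{pure}
if $H\cap p^nG=p^nH$ for all $n$. It is \emph{basic} if it is a pure
direct sum of cyclic groups and $G/H$ is divisible. For separable
$G$, the numbers
\[
 u_G(n)=\dim_{\Fp}(p^{n-1}G)[p]/(p^nG)[p]\qquad(n\in\N)
\]
count the cyclic summands of a basic subgroup, and all transfinite
Ulm invariants vanish.

Fix functions $f_1,\ldots,f_k:\N\to\Nzero$ of infinite support, and
put $f_\ba=\sum_ia_if_i$ for $\ba\in\Nzero^k$. Fix a congruence
$\sim$ on $\Nzero^k$ such that
\begin{equation}\label{eq:compatible}
 \ba\sim\bb\quad\Longrightarrow\quad f_\ba=f_\bb .
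\end{equation}
By R\'edei's theorem \cite{Redei}, $\sim$ is generated by a finite set
$\Omega$ of pairs $(\ba,\bb)$ with $\ba\ne\bb$. Both members of each
pair are nonzero by \eqref{eq:compatible}.

For $n\in\N$ and a finite interval $I\subseteq\N$, put
\[
 B_i(n)=(\Z/p^n\Z)^{f_i(n)},\qquad
 B(n)=\bigoplus_{i=1}^kB_i(n),\qquad
 B(I)=\bigoplus_{n\in I}B(n),
\]
and define $B_i(I)$ in the same way. We call $n$ the \emph{level} of
$B(n)$. Let $B=\bigoplus_nB(n)$, and let $\overline B$ be the torsion
subgroup of $\prod_nB(n)$. Then $B$ is countable, $\overline B$ is
separable, and $B$ is pure in $\overline B$.

\subsection{The ring of a congruence}

Given orthogonal idempotents $e_1,\ldots,e_k$ with sum $1$, let
$\varepsilon_\ba$ be the diagonal matrix in which $e_i$ occurs $a_i$
times. Let $\Lambda$ be the ring generated by such idempotents
together with, for each $(\ba,\bb)\in\Omega$, the entries of two
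matrices $U,U'$ subject to
\[
 U=\varepsilon_\bb U\varepsilon_\ba,\qquad
 U'=\varepsilon_\ba U'\varepsilon_\bb,\qquad
 U'U=\varepsilon_\ba,\qquad UU'=\varepsilon_\bb .
\]
This ring is finitely generated, hence countable. For a
$\Lambda$-module $M$, write
\[
 M^\ba=\bigoplus_{i=1}^k(e_iM)^{a_i}.
\]
To give a $\Lambda$-module is to give $k$ groups $e_iM$ and a group
isomorphism $M^\ba\to M^\bb$ for each $(\ba,\bb)\in\Omega$. In
particular,
\begin{equation}\label{eq:isomorphisms}
 \ba\sim\bb\quad\Longrightarrow\quad M^\ba\cong M^\bb .
\end{equation}

Put $R=\Lambda/p\Lambda$, and denote reduction modulo $p$ by a bar.
The groups $\Lambda^\ba$ and $R^\ba$ are projective right modules over
$\Lambda$ and $R$, respectively. For $u\in\Lambda^\ba$ and $z\in M$,
entrywise multiplication gives $uz\in M^\ba$. If $M$ is an
$R$-module, then $R^\ba\otimes_RM\cong M^\ba$.

The algebra $R$ is obtained from $\Fp^k$ by adjoining finitely many
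universal isomorphisms between nonzero projective modules. Its
structure is given by \cite[Theorem~5.2, Theorem~6.2 and its
proof]{Bergman}; see also \cite{HLP}.

\begin{theorem}[Bergman]\label{thm:bergman}
The ring $R$ is left and right hereditary. Every finitely generated
projective right $R$-module is isomorphic to some $R^\ba$, and
$R^\ba\cong R^\bb$ as right modules if and only if $\ba\sim\bb$.
\end{theorem}

In particular, each $e_i$ is nonzero in $R$. We also use Albrecht's
theorem that a projective right module over a right hereditary ring
is a direct sum of finitely generated modules \cite{Albrecht}.

\section{Actions on finite $p$-groups}\label{sec:finite}

An \emph{action} on $B(I)$ is a $\Lambda$-module structure for which
$e_i$ is the projection onto $B_i(I)$. Actions exist for every $I$ by
\eqref{eq:compatible}, and each makes $B(I)[p]$ an $R$-module. We show
that these modules detect all elements of $R$. The first two lemmas
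produce filtered vector spaces, and the final step lifts them to
$p$-groups.

\subsection{Products of annihilators}

For each $n\in\N$, choose an $R$-module $V_n$ with
$\dim_{\Fp}e_iV_n=f_i(n)$ for all $i$. This is possible by
\eqref{eq:compatible}. Let $I_n$ be the annihilator of $V_n$.

\begin{lemma}\label{lem:intersection}
For every $m\in\N$, one has
$\bigcap_{n\ge m}I_nI_{n-1}\cdots I_m=0$.
\end{lemma}

\begin{proof}
Denote the intersection by $J_m$. If $P$ is a projective left module
and the $K_n$ are right ideals, then
$\bigcap_nK_nP=(\bigcap_nK_n)P$. This is clear for free modules and
passes to direct summands. The ideal $I_m$ is projective as a left
module, so
\[
 J_m=J_{m+1}I_m\subseteq J_{m+1}.
\]
Thus $J=\bigcup_mJ_m$ is an ideal, and it is projective as a right
module.

Suppose that $J\ne0$. By Albrecht's theorem, the right module $J$ has
a nonzero finitely generated direct summand $Q$. For all large $m$ we
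have $Q\subseteq J_m\subseteq JI_m$. Projecting onto $Q$ gives
$Q=QI_m$, and hence $Q\otimes_RV_m=0$. On the other hand,
$Q\cong R^\ba$ for some $\ba\ne0$ by Theorem~\ref{thm:bergman}.
Therefore $Q\otimes_RV_m$ has dimension $f_\ba(m)$, which is nonzero
for infinitely many $m$. This is a contradiction.
\end{proof}

\subsection{Flagged modules}

Call an $R$-module $W$ \emph{$[m,n]$-flagged} if it has submodules
\[
 W=W^m\supseteq W^{m+1}\supseteq\cdots\supseteq W^{n+1}=0
\]
with $\dim_{\Fp}e_i(W^j/W^{j+1})=f_i(j)$ for all $i$ and all
$j\in[m,n]$. Let $K(m,n)$ be the ideal of elements that annihilate
every $[m,n]$-flagged module. The only $[m,m-1]$-flagged module is
zero, so $K(m,m-1)=R$.

\begin{lemma}\label{lem:flags}
For $n\ge m$, one has $K(m,n)\subseteq I_nK(m,n-1)$. Consequently
$\bigcap_{n\ge m}K(m,n)=0$.
\end{lemma}

\begin{proof}
Put $K=K(m,n-1)$ and $V=V_n$. Any extension of an $[m,n-1]$-flagged
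module by the submodule $V$ is $[m,n]$-flagged. Split extensions show
that $K(m,n)\subseteq K$. Given $r\in K\setminus I_nK$, we shall find
an $[m,n]$-flagged module that $r$ does not annihilate.

\emph{Step 1: detect $r$ in an extension of $R/K$.}
The left module $K$ is a direct summand of a free module $F$, and
$K\cap I_nF=I_nK$. Hence some coordinate of $r$ in $F$ lies outside
$I_n$. Applying that coordinate to a suitable vector of $V$ gives a
homomorphism $h:K\to V$ with $h(r)\ne0$. The module
\[
 E=(R\oplus V)/\{(s,-h(s)):s\in K\}
\]
fits into an exact sequence $0\to V\to E\to R/K\to0$. The element $r$
sends the class of $(1,0)$ to $h(r)\in V$, so $rE\ne0$.

\emph{Step 2: pass to a flagged module.}
The $[m,n-1]$-flagged modules all have the same finite cardinality,
and $R$ is finitely generated. There are therefore only finitely many
of them up to isomorphism. It follows that $R/K$ embeds in a finite
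direct sum $W=W_1\oplus\cdots\oplus W_s$ of such modules.

Since $R$ is left hereditary, the restriction map
$\Ext^1_R(W,V)\to\Ext^1_R(R/K,V)$ is surjective. Thus $E$ embeds in a
module $E'$ with an exact sequence $0\to V\to E'\to W\to0$. The
preimages $E'_j$ of the $W_j$ are $[m,n]$-flagged, and their sum is
$E'$. Hence $rE'_j\ne0$ for some $j$.

This proves the inclusion. By induction,
$K(m,n)\subseteq I_n\cdots I_m$, and the last assertion follows from
Lemma~\ref{lem:intersection}.
\end{proof}

\subsection{Lifting to the basic subgroup}

The flags were chosen to match the height filtration of a socle. This
gives the only property of the actions that is needed later.

\begin{proposition}\label{prop:detection}
Let $E$ be a finite nonempty subset of $R\setminus\{0\}$ and let
$m\in\N$. There are an interval $I=[m,n]$, an action on $B(I)$, and an
element $w\in B(I)[p]$ such that $rw\ne0$ for all $r\in E$.
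\end{proposition}

\begin{proof}
Suppose first that $E=\{r\}$. By Lemma~\ref{lem:flags}, there are an
interval $I=[m,n]$ and an $I$-flagged module $W$ with $rW\ne0$.
Identify each $e_iW$ with $B_i(I)[p]$ in such a way that
$e_iW^j=(p^{j-1}B_i(I))[p]$ for all $j\in I$.

Let $(\ba,\bb)\in\Omega$, and let $U:W^\ba\to W^\bb$ be the
corresponding isomorphism. It preserves the filtrations. Write
$T=\bigoplus_iB_i(I)^{a_i}$ and $T'=\bigoplus_iB_i(I)^{b_i}$, and
choose a cyclic basis of $T$. If a basis element $y$ has order $p^j$,
then $U(p^{j-1}y)\in(p^{j-1}T')[p]$. Choose $y'\in T'$ with
$p^{j-1}y'=U(p^{j-1}y)$. Since $p^jy'=0$, the assignments
$y\mapsto y'$ define a homomorphism $T\to T'$ that restricts to $U$ on
the socle. It is therefore injective, and it is bijective because
$|T|=|T'|$ by \eqref{eq:compatible}. These isomorphisms define an
action on $B(I)$ whose socle is the $R$-module $W$. Choose $w\in W$
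with $rw\ne0$.

For general $E$, apply this construction to its members one after
another, on consecutive intervals. Take the direct sum of the actions
and the sum of the chosen elements.
\end{proof}

\section{Branch groups and their homomorphisms}\label{sec:branches}

We now place the finite actions along the binary tree and construct a
pure $\Lambda$-submodule $G$ of $\overline B$. We then show that a
group homomorphism $G^\ba\to G^\bb$ induces a homomorphism of right
$R$-modules $R^\ba\to R^\bb$ at all but countably many branches.

\subsection{The construction}

A \emph{node} is a finite binary sequence $\tau$, of length $|\tau|$.
A \emph{branch} is an infinite binary sequence $x$. We write
$\tau\subset x$ if $\tau$ is an initial segment of $x$, and $x|N$ for
the initial segment of length $N$. Order the nodes by length, and
lexicographically within each length. For distinct branches $x,x'$,
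let $\tau(x,x')$ be the first node that lies on exactly one of them.
Fix a set $X$ of branches with $|X|=\kappa$, where
$\aleph_1\le\kappa\le2^{\aleph_0}$.

A \emph{block} is a pair $(\tau,j)$ with $0\le j\le|\tau|$. Order the
blocks by their nodes, and order the blocks of one node by
\emph{decreasing} $j$. This order has type $\omega$.

Write $R\setminus\{0\}$ as an increasing union of finite nonempty sets
$E_0,E_1,\ldots$. Using Proposition~\ref{prop:detection}, choose
successively for each block an interval $I(\tau,j)$, an action on
$B(I(\tau,j))$, and an element $w(\tau,j)$ of its socle, such that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $\min I(\tau,j)-|\tau|$ is positive and exceeds every member of
the earlier intervals;
\item $rw(\tau,j)\ne0$ for all $r\in E_{|\tau|}$.
\end{enumerate}
By (a), there is $z(\tau,j)\in B(I(\tau,j))$ with
$p^{|\tau|}z(\tau,j)=w(\tau,j)$. By (b), every $u\in\Lambda^\ba$
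satisfies
\begin{equation}\label{eq:faithful}
 \bar u\ne0\quad\Longrightarrow\quad
 uw(\tau,j)\ne0\ \text{ whenever $|\tau|$ is sufficiently large.}
\end{equation}
Choose an arbitrary action on $B(n)$ for each level $n$ outside the
intervals. The product of all these actions makes $\overline B$ a
$\Lambda$-module with submodule $B$. The \emph{component} of an element
of $\overline B{}^\ba$ at $(\tau,j)$ is its projection to the levels in
$I(\tau,j)$.

Let $t_3,t_4,\ldots$ list all elements of $\Lambda$. For
$\xi=(u,v)\in(\Lambda^\ba)^2$, put
\[
 \mu_0(\xi)=\mu_2(\xi)=u,\qquad \mu_1(\xi)=v,\qquad
 \mu_j(\xi)=v-ut_j\quad(j\ge3),
\]
and let $\ell_j=\max\{j,1\}$. The same formulas define maps
$\bar\mu_j$ on $(R^\ba)^2$. For $x\in X$ and $m\in\N$, let
$[\xi,m]_x$ be the element whose component at $(\tau,j)$ is
\begin{equation}\label{eq:generator}
 p^{|\tau|-m+\ell_j}\,\mu_j(\xi)\,z(\tau,j)
 \qquad\text{if $\tau\subset x$ and $|\tau|\ge m$,}
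\end{equation}
and which is zero at all other levels. This component equals
$\mu_j(\xi)w(\tau,j)$ if $m=\ell_j$, and it is zero if $m<\ell_j$. The
element $[\xi,m]_x$ is additive in $\xi$ and satisfies
\begin{equation}\label{eq:relations}
 p^m[\xi,m]_x=0,\qquad
 [p\xi,m+1]_x=p[\xi,m+1]_x\equiv[\xi,m]_x\pmod{B^\ba}.
\end{equation}
In particular, it belongs to $\overline B{}^\ba$, and $[\xi,1]_x$
depends only on $\bar\xi$.

For $\ba=(1,\ldots,1)$ we have $\Lambda^\ba=\Lambda$. Let $G$ be the
subgroup of $\overline B$ generated by $B$ and all $[\xi,m]_x$ with
$\xi\in\Lambda^2$, $m\in\N$, and $x\in X$. The $\mu_j$ are left
$\Lambda$-linear, so $G$ is a $\Lambda$-submodule. For every $\ba$, the
group $G^\ba$ is generated by $B^\ba$ and the $[\xi,m]_x$ with
$\xi\in(\Lambda^\ba)^2$.

\begin{lemma}\label{lem:structure}
Let $\ba\in\Nzero^k$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
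\item The group $G^\ba$ is pure in $\overline B{}^\ba$, and $B^\ba$ is
a basic subgroup of it.
\item If $y_1,\ldots,y_n\in X$ are distinct and
$\sum_s[\eta_s,1]_{y_s}\in B^\ba$, then $\bar\eta_s=0$ for all $s$.
\item Every $g\in G^\ba$ with $p^mg=0$ can be written as
$c+\sum_s[\eta_s,m]_{y_s}$, with $c\in B^\ba$ and distinct $y_s\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quotient $G^\ba/B^\ba$ is divisible by \eqref{eq:relations}.
Suppose that $g\in G^\ba\cap p^n\overline B{}^\ba$, and write
$g=c+p^ng'$ with $c\in B^\ba$ and $g'\in G^\ba$. Purity of $B^\ba$
gives $c\in p^nB^\ba$, so $g\in p^nG^\ba$. This proves (1).

For (2), a sufficiently long node $\tau\subset y_s$ lies on none of the
other branches. The components of the sum at $(\tau,0)$ and $(\tau,1)$
are then $\mu_0(\eta_s)w(\tau,0)$ and $\mu_1(\eta_s)w(\tau,1)$. Both
vanish for long $\tau$, so $\bar\eta_s=0$ by \eqref{eq:faithful}.

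For (3), the relations \eqref{eq:relations} give
$g\equiv\sum_s[\eta_s,m']_{y_s}\pmod{B^\ba}$ for some $m'\ge m$. If
$m'>m$, multiplication by $p^{m'-1}$ and (2) show that each $\eta_s$ is
divisible by $p$. Then \eqref{eq:relations} allows us to replace $m'$
by $m'-1$. Repeat until $m'=m$.
\end{proof}

By (2) and (3), an element $g\in G^\ba[p]$ has well-defined
\emph{coefficients} $\gamma_y(g)\in(R^\ba)^2$ for $y\in X$. They are
additive in $g$, almost all are zero, and
$g\equiv\sum_y[\gamma_y(g),1]_y\pmod{B^\ba}$. For a group homomorphism
$\varphi:G^\ba\to G^\bb$ and $x,y\in X$, define the additive map
\[
 \varphi_{yx}:(R^\ba)^2\longrightarrow(R^\bb)^2,\qquad
 \varphi_{yx}(\bar\xi)=\gamma_y\bigl(\varphi[\xi,1]_x\bigr).
\]
The homomorphism need not map $B^\ba$ into $B^\bb$. However, $B^\ba$ is
countable, so the set
\[
 X_\varphi=\{x\in X:\gamma_x(\varphi(c))\ne0
 \text{ for some }c\in B^\ba[p]\}
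\]
is countable.

\subsection{Collisions among branches}

The next lemma compares two generators on which a homomorphism has the
same form. It is the point at which uncountability is used.

\begin{lemma}\label{lem:collision}
Let $\varphi:G^\ba\to G^\bb$ be a group homomorphism, let
$\xi\in(\Lambda^\ba)^2$, and let $m\in\N$. Let $Y\subseteq X$ be
uncountable and let $y:Y\to X$ be any function. There are an
uncountable $Y'\subseteq Y$ and $\eta\in(\Lambda^\bb)^2$ such that:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item $\bar\eta=\gamma_{y(x)}\bigl(p^{m-1}\varphi[\xi,m]_x\bigr)$ for
all $x\in Y'$;
\item for $x,x'\in Y'$, the element $[\eta,m]_{y(x)}-[\eta,m]_{y(x')}$
vanishes at every block that precedes all the blocks at which
$[\xi,m]_x-[\xi,m]_{x'}$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: make the form of the image constant.}
For $x\in Y$, use Lemma~\ref{lem:structure}(3) to write
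\[
 \varphi[\xi,m]_x=c+\sum_{s=1}^n[\eta_s,m]_{y_s(x)}
\]
with distinct branches $y_s(x)$. After adding a zero term if necessary,
we may assume that $y_1(x)=y(x)$. Choose $N$ so that the nodes
$\nu_s=y_s(x)|N$ are distinct. There are only countably many
possibilities for the data $c,n,N,\eta_s,\nu_s$, so they are constant
on an uncountable $Y'\subseteq Y$. Put $\eta=\eta_1$. Then (1) follows
from \eqref{eq:relations}.

Let $x,x'\in Y'$ and $g=[\xi,m]_x-[\xi,m]_{x'}$. We have
\[
 \varphi(g)=\sum_{s=1}^n
 \bigl([\eta_s,m]_{y_s(x)}-[\eta_s,m]_{y_s(x')}\bigr).
\]
The $s$th summand is supported on blocks whose nodes extend $\nu_s$.
The summands therefore have disjoint supports, and the first one
vanishes at every block at which $\varphi(g)$ vanishes.

\emph{Step 2: compare heights.}
If $g=0$, then (2) follows. Otherwise let $(\tau,j)$ be the first block
at which $g$ is nonzero, and put $l=\min I(\tau,j)$. Then
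$m\le|\tau|<l$ by \eqref{eq:generator} and (a). The element $g$ is
killed by $p^m$ and is zero at all levels below $l$. Taking roots level
by level gives $g\in p^{l-m}\overline B{}^\ba$. By purity,
$g\in p^{l-m}G^\ba$, and hence $\varphi(g)\in p^{l-m}G^\bb$. Thus
$\varphi(g)$ is zero at all levels up to $l-m$. By (a), these levels
include every earlier block.
\end{proof}

\subsection{Diagonal coefficients}

The first application uses the elements of order greater than $p$.
Their components were arranged so that the $j$th layer tests the kernel
of $\mu_j$.

\begin{proposition}\label{prop:linear}
Let $\varphi:G^\ba\to G^\bb$ be a group homomorphism. For all but
countably many $x\in X$, there is a homomorphism of right $R$-modules
$\varphi_x:R^\ba\to R^\bb$ such that
\[
 \varphi_{xx}(u,v)=(\varphi_x(u),\varphi_x(v))\qquad(u,v\in R^\ba).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: preserve one kernel.}
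Fix $j\ge1$ and $\xi\in(\Lambda^\ba)^2$ with $\mu_j(\xi)=0$. We claim
that $\bar\mu_j(\varphi_{xx}\bar\xi)=0$ for all but countably many $x$.
Otherwise this fails on an uncountable set $Y$ disjoint from
$X_\varphi$. Apply Lemma~\ref{lem:collision} with $m=j$ and $y(x)=x$,
obtaining $Y'$ and $\eta$. The difference $p^{j-1}[\xi,j]_x-[\xi,1]_x$
lies in $B^\ba[p]$. Since $x\notin X_\varphi$, it follows that
$\bar\eta=\varphi_{xx}\bar\xi$ for $x\in Y'$. In particular,
$\bar\mu_j(\bar\eta)\ne0$.

The uncountable set $Y'$ contains distinct branches with arbitrarily
long common initial segments. By \eqref{eq:faithful}, we can therefore
choose $x,x'\in Y'$ such that $\tau=\tau(x,x')$ satisfies $|\tau|\ge j$
and $\mu_j(\eta)w(\tau,j)\ne0$.

The element $[\xi,j]_x-[\xi,j]_{x'}$ vanishes at the blocks of all
nodes before $\tau$. It vanishes at $(\tau,j')$ for $j'>j$ because
$\ell_{j'}>j$, and it vanishes at $(\tau,j)$ because $\mu_j(\xi)=0$. By
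Lemma~\ref{lem:collision}(2), the element $[\eta,j]_x-[\eta,j]_{x'}$
vanishes at $(\tau,j)$. Its component there is
$\pm\mu_j(\eta)w(\tau,j)\ne0$, a contradiction.

\emph{Step 2: deduce linearity.}
There are countably many pairs $(j,\xi)$. Moreover, each element of
$\ker\bar\mu_j$ lifts to $\ker\mu_j$. Thus, for all but countably many
$x$, the map $\varphi_{xx}$ sends $\ker\bar\mu_j$ into $\ker\bar\mu_j$
for every $j\ge1$. The cases $j=1,2$ show that
$\varphi_{xx}(u,v)=(\alpha(u),\beta(v))$ for additive maps
$\alpha,\beta$. The cases $j\ge3$ give $\beta(ut)=\alpha(u)t$ for all
$u\in R^\ba$ and $t\in R$. Taking $t=1$ gives $\alpha=\beta$, and this
map is right $R$-linear.
\end{proof}

A homomorphism may also move generators from one branch to another. The
second application shows that such movements almost never contribute to
the diagonal coefficients of a composite.

\begin{proposition}\label{prop:composition}
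Let $\varphi:G^\ba\to G^\bb$ and $\psi:G^\bb\to G^\ba$ be group
homomorphisms. Then $(\psi\varphi)_{xx}=\psi_{xx}\varphi_{xx}$ for all
but countably many $x\in X$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduce to a family of return paths.}
For $x\notin X_\psi$, the definitions give
\[
 (\psi\varphi)_{xx}(\bar\xi)=\sum_{y\in X}\psi_{xy}\varphi_{yx}(\bar\xi).
\]
Suppose that the assertion fails. Then there are an uncountable
$Y\subseteq X$ and branches $y(x)\ne x$ such that
$\psi_{x,y(x)}\varphi_{y(x),x}\ne0$ for $x\in Y$. Since $\Lambda$ is
countable, we may shrink $Y$ and choose $\xi,\eta,\zeta$, independent
of $x$, with
\[
 \varphi_{y(x),x}(\bar\xi)=\bar\eta,\qquad
 \psi_{x,y(x)}(\bar\eta)=\bar\zeta\ne0\qquad(x\in Y).
\]
In particular, $\bar\xi$ and $\bar\eta$ are nonzero. For a fixed branch
$y$, the element $\psi[\eta,1]_y$ has only finitely many nonzero
coefficients. Thus $x\mapsto y(x)$ is finite-to-one, and we may assume
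that it is injective.

Apply Lemma~\ref{lem:collision} with $m=1$, first to $\varphi$, $\xi$
and the function $x\mapsto y(x)$, and then to $\psi$, $\eta$ and the
inverse function. The elements supplied by the lemma reduce to
$\bar\eta$ and $\bar\zeta$, respectively. After shrinking $Y$, we may
assume that both instances of conclusion (2) hold on $Y$. Shrinking once
more, we find $N$ such that $x|N$ and $y(x)|N$ are distinct nodes
independent of $x\in Y$. We can take $N$ so large that
\eqref{eq:faithful} applies, at all nodes of length greater than $N$, to
each coordinate of $\xi,\eta,\zeta$ that is nonzero modulo $p$.

\emph{Step 2: compare the splitting nodes.}
Choose distinct $x,x'\in Y$, and put $\tau=\tau(x,x')$ and
$\tau'=\tau(y(x),y(x'))$. These nodes extend different nodes of length
$N$, so $\tau\ne\tau'$. By the choice of $N$, the first nonzero blocks
of
\[
 [\xi,1]_x-[\xi,1]_{x'},\qquad
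 [\eta,1]_{y(x)}-[\eta,1]_{y(x')},\qquad
 [\zeta,1]_x-[\zeta,1]_{x'}
\]
have nodes $\tau$, $\tau'$, and $\tau$, respectively. The first
application of Lemma~\ref{lem:collision} shows that $\tau'$ does not
precede $\tau$. The second shows that $\tau$ does not precede $\tau'$.
Hence $\tau=\tau'$, a contradiction.
\end{proof}

\section{Realization and the failure of cancellation}\label{sec:realization}

It remains to read off the direct sums from the diagonal coefficients.
The argument determines the direct-summand relation as well as
isomorphism. We then specialize the congruence to obtain the
counterexamples.

\subsection{The realization theorem}

The following statement contains part (1) of the Main Theorem.

\begin{theorem}\label{thm:realization}
Let $f_1,\ldots,f_k$ and $\sim$ be as in
Section~\ref{sec:preliminaries}, and let
$\aleph_1\le\kappa\le2^{\aleph_0}$. There are separable $p$-groups
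$G_1,\ldots,G_k$ with $|G_i|=\kappa$ and $u_{G_i}=f_i$ such that the
groups $G^\ba=\bigoplus_iG_i^{a_i}$ satisfy:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item $G^\ba\cong G^\bb$ if and only if $\ba\sim\bb$;
\item $G^\ba$ is isomorphic to a direct summand of $G^\bb$ if and only
if $\ba+\bc\sim\bb$ for some $\bc\in\Nzero^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the group $G$ of Section~\ref{sec:branches}, and put $G_i=e_iG$.
This group is separable, being a subgroup of $\overline B$. By
Lemma~\ref{lem:structure}(1), it has basic subgroup
$\bigoplus_nB_i(n)$, so $u_{G_i}=f_i$. It is generated by at most
$\kappa$ elements. Its elements $[(e_i,0),1]_x$, for $x\in X$, are
distinct by Lemma~\ref{lem:structure}(2). Hence $|G_i|=\kappa$.

The sufficiency of both conditions follows from
\eqref{eq:isomorphisms}. For necessity, let $\varphi:G^\ba\to G^\bb$
and $\psi:G^\bb\to G^\ba$ satisfy $\psi\varphi=1$. By
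Propositions~\ref{prop:linear} and~\ref{prop:composition}, for all but
countably many $x\in X$ the right $R$-linear maps $\varphi_x$ and
$\psi_x$ exist and satisfy $\psi_x\varphi_x=1$. Since $X$ is
uncountable, there is such an $x$. Thus $R^\ba$ is a direct summand of
$R^\bb$. By Theorem~\ref{thm:bergman}, its complement is isomorphic to
some $R^\bc$, and $\ba+\bc\sim\bb$.

If also $\varphi\psi=1$, we can choose $x$ so that
$\varphi_x\psi_x=1$ as well. Then $R^\ba\cong R^\bb$, and
Theorem~\ref{thm:bergman} gives $\ba\sim\bb$.
\end{proof}

\subsection{Counterexamples}

A single relation is enough to destroy cancellation, for any prescribed
unbounded basic subgroup with finite Ulm invariants.

\begin{corollary}\label{cor:cancellation}
Let $f,g:\N\to\Nzero$ have infinite support, and let
$\aleph_1\le\kappa\le2^{\aleph_0}$. There are separable $p$-groups
$C,A,A'$ of cardinality $\kappa$, with $u_C=f$ and $u_A=u_{A'}=g$, such
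that
\[
 C\oplus A\cong C\oplus A',
\]
although $A$ is not isomorphic to a direct summand of $A'^n$ for any
$n\ge1$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:realization} to the functions $f,g,g$ and the
congruence generated by $(1,1,0)\sim(1,0,1)$. A vector with first
coordinate zero is congruent only to itself. Hence
$(0,1,0)+\bc\sim(0,0,n)$ is impossible.
\end{proof}

Taking $f=g=1$ proves part (2) of the Main Theorem. Part (3) follows
from the case $\kappa=\aleph_1$ together with Crawley's theorem for
countable groups \cite{CrawleyCancel}. We also obtain the exact extent
to which finite Ulm invariants guarantee cancellation.

\begin{corollary}\label{cor:dichotomy}
For $f:\N\to\Nzero$, every separable $p$-group $C$ with $u_C=f$ has the
cancellation property if and only if $f$ has finite support.
\end{corollary}

\begin{proof}
If $f$ has finite support, a basic subgroup of $C$ is finite and is
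therefore a direct summand. Its complement is divisible and separable,
hence zero. Thus $C$ is finite and can be cancelled \cite{Walker}. The
converse is Corollary~\ref{cor:cancellation}.
\end{proof}

Kaplansky's second test problem asks whether $A^2\cong A'^2$ implies
$A\cong A'$. It has a negative answer even for standard groups of
cardinality $\aleph_1$, and so does the internal form of cancellation.

\begin{corollary}\label{cor:standard}
Let $\aleph_1\le\kappa\le2^{\aleph_0}$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item For every $m\ge2$, there are standard $p$-groups $A,A'$ of
cardinality $\kappa$ such that $A^n\cong A'^n$ if and only if
$m\mid n$.
\item There is a standard $p$-group of cardinality $\kappa$ with two
isomorphic direct summands whose complements are not isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $f_1=f_2=1$ and the congruence generated by
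$(m,0)\sim(0,m)$. It preserves each coordinate modulo $m$, so
$(n,0)\sim(0,n)$ exactly when $m\mid n$. For (2), apply
Corollary~\ref{cor:cancellation} with $f$ and $g$ the indicator
functions of the odd and the even integers. The group
$C\oplus A\cong C\oplus A'$ is then standard.
\end{proof}

The two summands in (2) have no common complement, so this group is not
perspective. Countability is therefore also essential in the
characterization of perspective reduced $p$-groups in
\cite[Theorem~23]{CDT}.

Finally, the realization theorem can be stated without choosing
generators.

\begin{corollary}\label{cor:monoids}
A finitely generated commutative monoid $M$ is isomorphic to a monoid of
isomorphism classes of separable $p$-groups with finite Ulm invariants,
under direct sum, if and only if there is a homomorphism
$\rho:M\to\Nzero$ with $\rho^{-1}(0)=\{0\}$.
\end{corollary}

\begin{proof}
We may assume that $M\ne0$. Choose nonzero generators $m_1,\ldots,m_k$.
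Given $\rho$, apply Theorem~\ref{thm:realization} to the constant
functions $f_i=\rho(m_i)$ and the kernel congruence of
$\Nzero^k\to M$. Conversely, suppose that the $m_i$ are represented by
nonzero separable groups $H_i$ with finite Ulm invariants. Choose $N$
so that no $u_{H_i}$ vanishes on all of $[1,N]$. Then
$\rho(H)=\sum_{n\le N}u_H(n)$ has the required property.
\end{proof}

\subsection{Concluding remarks}

Finite Ulm invariants prevent a separable group from absorbing a nonzero
summand. Theorem~\ref{thm:realization} shows that, for finite families
of unbounded groups, they impose nothing beyond their own additivity.
All remaining information is carried by the uncountably many generators
outside the basic subgroup. When the set of branches is countable, the
same construction gives direct sums of cyclic groups, and the
exceptional sets in Section~\ref{sec:branches} may exhaust it.

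The theorem does not decide which individual groups with finite Ulm
invariants can be cancelled. For each unbounded choice of finite
invariants, the countable and torsion-complete groups can be, whereas
the group in Corollary~\ref{cor:cancellation} cannot. Any criterion for
cancellation must therefore use more than the Ulm invariants.

\end{document}
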